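\documentclass[11pt,oneside]{amsart}
\usepackage{amssymb}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{remark}
\newtheorem*{org*}{Organization}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\coeff}{\operatorname{coeff}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\vh}{v^{\mathrm{hom}}}
\newcommand{\tk}{\widetilde{\kappa}}
\newcommand{\tY}{\widetilde{Y}}

\begin{document}
\title[Sharp anti-concentration of polynomials]{Anti-concentration of polynomials: sharp bounds for $L^p$ balls and exchangeable measures}
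\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Glazer and Mikulincer showed that a normalized homogeneous polynomial on the isotropic $L^p$ ball has variance at least $c_{p,d}>0$, unless its degree $d$ equals $p$ and it is close to a multiple of $\|x\|_p^p$. We remove the homogeneity assumption and determine the dependence on all parameters. Up to a factor $C^{d}$, with $C$ absolute, the least variance of a degree-$d$ polynomial whose leading coefficients have unit norm is $\min\{1,(p-q)^2+d/n\}^{\lfloor d/q\rfloor}$, where $q$ is the positive even integer nearest to $p$. We then turn to arbitrary isotropic log-concave measures that are invariant under coordinate permutations. For these we compute the variance of every polynomial, up to constants depending only on its degree, from the means and covariances of the power sums. This classifies the obstructions to dimension-free anti-concentration in all degrees.
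\end{abstract}
\maketitle

\section{Introduction}

Under a log-concave measure, the small-ball probabilities and the Fourier transform of a polynomial are controlled by its variance. To use this, one needs to read the variance off the coefficients. That can be done when the coordinates are independent. On a convex body, however, most of the mass lies near the boundary, and a polynomial that is nearly constant there can have large coefficients and a very small variance.

In this work we measure this effect, first for $L^p$ balls and then for all permutation-invariant isotropic log-concave measures.

\subsection{Variance and anti-concentration}
For $f=\sum_I a_Ix^I$ we write $|f|^2=\sum_I a_I^2$, with associated inner product $\langle\cdot,\cdot\rangle$, and $\coeff_d(f)^2=\sum_{|I|=d}a_I^2$. For a probability measure $\mu$ on $\R^n$ set
\[
v_d(\mu):=\inf\{\Var_\mu(f):\ \deg f=d,\ \coeff_d(f)=1\},
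\]
and let $\vh_d(\mu)$ be the same infimum over homogeneous $f$. If $\mu$ is uniform on a convex body and $\deg f\le d$, then by a theorem of Kosov \cite[Theorem 1.2]{Kos25},
\begin{equation}\label{eq:kosov}
\Big|\int e^{\mathrm{i}tf}d\mu\Big|\le\frac{C\min\{d,n\}}{\Var_\mu(f)^{1/(2d)}\,|t|^{1/d}}
\end{equation}
with $C$ absolute. With a numerator depending only on $d$, this holds for all log-concave measures \cite{Kos18}. The corresponding small-ball estimate is due to Carbery and Wright \cite{CW01}.

Let $\mu_{n,p}$ be the uniform measure on the $L^p$ ball in $\R^n$, dilated to be \emph{isotropic} (centered, with identity covariance). Write
\[
y_j(x):=\frac1{\sqrt n}\sum_{i=1}^nx_i^j .
\]
The main result of Glazer and Mikulincer \cite[Theorems 1.3 and 2.1]{GM26} is that $\vh_d(\mu_{n,p})\ge c_{p,d}$ unless $p=d$ is even. In the exceptional case $\vh_d=\Theta_p(1/n)$, and the only obstruction is $y_p$. The constant $c_{p,d}$ is not quantified. They also show that $v_{2k}(\mu_{n,2})=O_k(n^{-k})$ \cite[\S5.2]{GM26}, so the non-homogeneous problem, which they leave open, has a different answer.

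\subsection{Main results: the variance of a polynomial}
Given $p\in[1,\infty)$, let $q$ be a positive even integer nearest to $p$, and set
\[
\theta:=\min\Big\{1,\ (p-q)^2+\frac dn\Big\}.
\]

\begin{thm}\label{thm:ball}
There are absolute constants $c,C>0$ such that the following holds for all $n,d\ge1$ and $p\ge1$.
\begin{enumerate}
\item We have
\[
c^d\,\theta^{\lfloor d/q\rfloor}\le v_d(\mu_{n,p})\le C^d\,\theta^{\lfloor d/q\rfloor}.
\]
Moreover, every $f=\sum_{|I|\le d}a_Ix^I$ satisfies
\begin{equation}\label{eq:weighted}
\Var_{\mu_{n,p}}(f)\ge c^d\sum_{|I|=d}\theta^{\#\{i:\,I_i\ge q\}}a_I^2 .
\end{equation}
\item If $d\ne q$, then $c^d\le\vh_d(\mu_{n,p})\le C^d$. If $d=q$, then $\Var_{\mu_{n,p}}(y_q)\le C^d\theta$, while every homogeneous $f$ of degree $d$ with $|f|=1$ satisfies
\[
\Var_{\mu_{n,p}}(f)\ge c^d\big(\theta+1-\langle f,y_q\rangle^2\big).
\]
\end{enumerate}
Consequently, if $\deg f=d$ and $\coeff_d(f)=1$, then for $t\neq0$,
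\[
\Big|\int e^{\mathrm{i}tf}d\mu_{n,p}\Big|\le\frac{C\min\{d,n\}}{\theta^{1/(2q)}\,|t|^{1/d}}.
\]
The factor involving $\theta$ can be dropped if $d<q$, or if $f$ is homogeneous and $d\ne q$.
\end{thm}

In particular, when $p$ is not an even integer, \emph{all} polynomials obey dimension-free bounds.

Our second theorem shows that the obstructions always come from power sums. Call a measure \emph{exchangeable} if it is invariant under coordinate permutations. Let $X\sim\mu$ be exchangeable, isotropic and log-concave. Let $Y_j$ be $y_j$ minus its $L^2(\mu)$-projection onto the span of $1,y_1,\dots,y_{j-1}$, and put
\begin{equation}\label{eq:kappa}
\kappa_j:=\Var_\mu(Y_j)=\min\Big\{\frac1n\Var\Big(\sum_{i=1}^ng(X_i)\Big):\ g\in\R[t]\text{ monic of degree }j\Big\}.
\end{equation}
Then $\kappa_1=1$, and we will see that $c_j/n\le\kappa_j\le C_j$. For a partition $\lambda$ of size $|\lambda|$, write $Y_\lambda=\prod_iY_{\lambda_i}$ and $\kappa_\lambda=\prod_i\kappa_{\lambda_i}$, and likewise for other sequences.

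Call $h=\sum_Ia_Ix^I$ \emph{balanced} if
\[
\sum_{i:\,J_i=0}a_{J+je_i}=0\qquad\text{for every multi-index $J$ and every }j\ge1 .
\]
Examples are $1$, $x_1^3-x_2^3$ and $(x_1-x_2)(x_3^2-x_4^2)$. The notion does not depend on $\mu$. The symbols $\lesssim$, $\gtrsim$ and $\asymp$ will hide constants that depend only on $d$.

\begin{thm}\label{thm:exch}
Let $n\ge n_0(d)$ and let $\mu$ be an exchangeable isotropic log-concave measure on $\R^n$. Every polynomial of degree at most $d$ has a unique expansion $f=\sum_{|\lambda|\le d}Y_\lambda h_\lambda$, with $h_\lambda$ balanced of degree at most $d-|\lambda|$, and
\[
\int f^2d\mu\asymp\sum_\lambda\kappa_\lambda|h_\lambda|^2,\qquad
\Var_\mu(f)\asymp|h_\emptyset-h_\emptyset(0)|^2+\sum_{\lambda\ne\emptyset}\kappa_\lambda|h_\lambda|^2 .
\]
\end{thm}

This determines the order of the least variance for each individual measure. For $j\neq2$, let $\tk_j$ be the minimum in \eqref{eq:kappa} under the additional constraint $\E[X_1g'(X_1)]=0$, and put $\tk_2:=1$.

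\begin{cor}\label{cor:min}
Let $n,d\ge1$ and let $\mu$ be an exchangeable isotropic log-concave measure on $\R^n$.
\begin{enumerate}
\item We have $v_d(\mu)\asymp\min_{|\lambda|=d}\kappa_\lambda$.
\item If $\mu$ is also even, then $\vh_d(\mu)\asymp\min\big\{\kappa_d,\ \min_{|\lambda|=d}\tk_\lambda\big\}$.
\end{enumerate}
\end{cor}

Thus a family of such measures has a dimension-free variance bound in degree $d$ if and only if it has one for the sums $\sum_ig(x_i)$ with $\deg g\le d$.

For $L^p$ balls, the two theorems together identify every leading form that can cause concentration. Let $\mathcal I_k$ be the space of degree-$d$ forms divisible by $(\sum_ix_i^q)^k$.

\begin{cor}\label{cor:ideal}
For $\mu_{n,p}$ and $j\le d$ we have $\kappa_j\asymp1$ if $j\ne q$, and $\kappa_j\asymp\theta$ if $j=q$. For every form $F$ of degree $d$, uniformly in $n$ and $p$,
\[
\inf_{\deg R<d}\Var_{\mu_{n,p}}(F+R)\asymp\sum_{k=0}^{\lfloor d/q\rfloor}\theta^k\dist(F,\mathcal I_{k+1})^2 ,
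\]
where the distance is taken in the norm $|\cdot|$.
\end{cor}

\subsection{Discussion and further questions}
Suppose that $\mu$ is invariant under signed permutations. Then $\kappa_j=\tk_j\asymp1$ for odd $j$, and Corollary \ref{cor:min} gives $\vh_2\asymp\frac1n\Var(\|X\|_2^2)$ and $\vh_3\asymp1$. This is \cite[Theorem 1.4]{GM26}. The classification for $d\ge4$ was left open there. Its first two cases read
\[
\vh_4\asymp\frac1n\min_{b\in\R}\Var\big(\|X\|_4^4-b\|X\|_2^2\big),\qquad
\vh_5\asymp\frac1n\Var\big(\|X\|_4^4-2\E[X_1^4]\,\|X\|_2^2\big).
\]

Exchangeability cannot be dropped from Theorem \ref{thm:exch}. On a product of two Euclidean balls, the polynomial in \cite[\S5.1]{GM26} is balanced, has unit norm, and has variance $O(1/n)$.

We do not determine the best bases $c,C$ in Theorem \ref{thm:ball}, and we do not track the dependence on $d$ in Theorem \ref{thm:exch}. It would be interesting to know whether $v_d(\mu)\ge c^d\min_{|\lambda|=d}\kappa_\lambda$ with $c$ absolute.

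\subsection{Strategy of the proofs}
Theorem \ref{thm:ball} rests on the first two steps below, and Theorem \ref{thm:exch} on the last two.
\begin{itemize}
\item \textbf{Step 1}: A few coordinates can be moved so that their low power sums stay fixed while their $L^p$ norm changes. With enough such helpers, one further coordinate moves freely on an $L^p$ sphere. This gives a test function that isolates one coefficient (Lemma \ref{lem:block}).
\item \textbf{Step 2}: We place disjoint copies of these test functions at random and use Bessel's inequality. The powers of $\theta$ come from the probability that a given monomial is detected.
\item \textbf{Step 3}: The decreasing rearrangement of $X$ is log-concave, and the power sums are nearly affine functions of it (Lemma \ref{lem:linear}). Hence, once put in isotropic position, they satisfy no approximate polynomial relation (Proposition \ref{prop:power}).
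\item \textbf{Step 4}: On a typical permutation orbit the power sums are constant, and the $L^2$ norm of a balanced polynomial is comparable to the norm of its coefficients (Lemma \ref{lem:orbit}).
\end{itemize}

\subsection{Further related works}
\subsubsection{Product measures and $L^p$ balls}
For products of an isotropic log-concave law, $v_d\ge c^d$ was proved in \cite{GM22} with orthogonal polynomials. Step 2 is modeled on that argument. The idea of comparing a homogeneous $f$ with a function of $\|x\|_p$ under a product measure, used in \S\ref{sec:homball}, comes from \cite{GM26}.

\subsubsection{Symmetric log-concave measures}
Upper bounds on variances in the presence of symmetries were obtained in \cite{BC13}. Our Lemma \ref{lem:poincare} applies Klartag's change of variables on the orthant \cite[\S6]{Kla13} to the gaps between order statistics. For independent samples, monotonicity of normalized gaps as in Lemma \ref{lem:gaps} is classical \cite{BP66}. Kosov and Zhukova \cite{KZ26} showed that the regularity of a polynomial map is governed by the absence of approximate polynomial relations among its components, which in general cannot be seen from their covariance matrix. Proposition \ref{prop:power} says that for power sums it can.

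\subsubsection{Slices of the Boolean cube}
The multilinear balanced polynomials are the harmonic polynomials of Filmus \cite{Fil16} and Filmus--Mossel \cite{FM19}, who computed their norms under exchangeable measures. Lemmas \ref{lem:balanced} and \ref{lem:orbit} are non-multilinear analogues of facts from that theory.

\begin{org*}
Theorem \ref{thm:ball} is proved in Section \ref{sec:ball}. Section \ref{sec:prelim} collects the tools for Theorem \ref{thm:exch}, which is proved in Section \ref{sec:exch}. The corollaries are derived in Section \ref{sec:cor}.
\end{org*}

\section{Variance bounds on $L^p$ balls}\label{sec:ball}

In this section $c,C$ are absolute constants that may change from line to line. Put $\delta=|p-q|\le1$, and let $\delta_j=1$ for $j<q$ and $\delta_j=\delta$ for $j\ge q$.

Let $\gamma$ be the measure with density $e^{-|t|^p}/(2\Gamma(1+1/p))$, and let $\mu_n$ be uniform on $B_n=\{x\in\R^n:\|x\|_p^p\le n/p\}$. Let $Z\sim\gamma^n$. By \cite{SZ90}, $S=\|Z\|_p^p$ has the Gamma law of shape $n/p$ and is independent of $\Theta=Z/\|Z\|_p$, and
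\begin{equation}\label{eq:SZ}
(n/p)^{1/p}\,U^{1/n}\,\Theta\sim\mu_n
\end{equation}
for an independent $U$ uniform on $[0,1]$. In particular,
\[
\int x_1^2\,d\mu_n=\Big(\frac np\Big)^{2/p}\frac{\Gamma(1+n/p)}{\Gamma(1+(n+2)/p)}\cdot\frac{\Gamma(1+3/p)}{3\Gamma(1+1/p)}\in[c,C].
\]
So $\mu_{n,p}$ is a dilate of $\mu_n$ by a factor in $[c,C]$, and it suffices to prove the variance bounds for $\mu_n$. The Fourier bound then follows from \eqref{eq:kosov}.

\subsection{Marginals of $L^p$ balls}
\begin{lem}\label{lem:marg}
\begin{enumerate}
\item For $0<c_0\le\frac12$ and $0\le K\le n$, the set $[-c_0,c_0]^K\times B_{n-K}$ lies in $B_n$ and has $\mu_n$-measure at least $(c_0/e)^K$.
\item For $1\le M\le n/2$, the density of the first $M$ coordinates of $\mu_n$ with respect to $\gamma^M$ is a function $\varrho$ of $s=\|x\|_p^p$. It satisfies $\varrho\le C$, and
\[
\varrho(s)\ge\exp\Big(-\frac{8(s-M/p)^2}{n/p}\Big)\qquad\text{for }0\le s\le\frac{3n}{4p}.
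\]
\end{enumerate}
\end{lem}
\begin{proof}
The inclusion holds since $2^{-p}\le1/p$. With $a=n/p$ we have $\Vol(B_n)=(2\Gamma(1+1/p))^na^a/\Gamma(1+a)$. The logarithmic derivative of $a^a/\Gamma(1+a)$ is at most $1$, so $\Vol(B_n)\le2e\Vol(B_{n-1})$. This proves (1).

For (2), put $b=M/p$. Then $\log\varrho(s)=\mathrm{const}+s+(a-b)\log(a-s)$ for $s<a$. This is maximal at $b$, so $\varrho(b)\ge1$, and its second derivative is at least $-16/a$ on $[0,3a/4]$. Hence $\varrho(s)\ge\varrho(b)e^{-8(s-b)^2/a}$ on that interval. Under $\gamma^M$ the variable $s$ has mean and variance $b\le a/2$. So with probability at least $1-\frac23-\frac18$ we have $s\le3a/4$ and $|s-b|\le2\sqrt a$. As $\varrho$ integrates to one, $\varrho(b)\le C$.
\end{proof}

\subsection{Test functions on $L^p$ spheres}
\begin{lem}\label{lem:arc}
There is an absolute constant $c_0\in(0,\frac12]$ with the following property. Let $j\ge1$ with $\delta_j>0$, and put $r=\lfloor j/2\rfloor$ and $\eta=c_0^{j+p}\delta_j$. Call a probability measure on $\R^{r+1}$ an \emph{arc} if
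\begin{itemize}
\item it is invariant under signed permutations,
\item the sums $\sum_iw_i^{2l}$, $1\le l\le r$, are constant under it, and
\item $\|w\|_p^p$ is uniformly distributed on an interval of length $\eta$.
\end{itemize}
Then $\gamma^{r+1}$ is a mixture of arcs and point masses in which the arcs have total weight at least $c^j$.
\end{lem}
\begin{proof}
Write $z_i=w_i^2$ for $0\le i\le r$, and $h=\frac1{4(r+1)}$. Let $J_i\subset[\frac14,1]$ be the open interval with center $\frac14+3h(i+\frac12)$ and radius $h$. Let $\mathcal B=\prod_iJ_i$, and let $\mathcal B'$ be the concentric box of half the size. On $\mathcal B$ we have $|z_i-z_l|\ge h|i-l|$.

The map $z\mapsto Q_z(t)=\prod_i(t-z_i)$ is a diffeomorphism on $\mathcal B$, with Jacobian $\prod_{i<l}|z_i-z_l|$. Its image is convex, since it is described by the signs of $Q_z$ at the endpoints of the $J_i$. Foliate the image by the segments along which only $\tau=-Q_z(0)$ varies. By Newton's identities, $\sum_iz_i^l$ is constant on each segment for $l\le r$. Differentiating in $\tau$ gives
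\[
\dot z_i=\frac1{Q_z'(z_i)},\qquad|\dot z_i|\le\frac1{h^r\,i!\,(r-i)!}\le C^j .
\]
Let $s=\sum_iz_i^{p/2}$. Then $\dot s$ is the divided difference of $\frac p2t^{p/2-1}$ at $z_0,\dots,z_r$. By the Hermite--Genocchi formula,
\begin{equation}\label{eq:sdot}
\dot s=(r+1)\binom{p/2}{r+1}\,\E\Big[\Big(\sum_i\beta_iz_i\Big)^{p/2-r-1}\Big],
\end{equation}
where $\beta$ is uniform on the simplex of probability vectors.

For integers $l\ne q/2$ we have $|p/2-l|\ge|q/2-l|/2$. Hence $\prod_{l=0}^r|p/2-l|$ is at least $\frac\delta24^{-r}r!$ if $q\le j$, and at least $2^{-r-1}(r+1)!$ otherwise. It follows that $|\dot s|\ge c^j2^{-p}\delta_j$. So $s$ can replace $\tau$ as a coordinate, and $|dz_i/ds|\le C^j2^p/\delta_j$.

In the new coordinates, the density of $z$ is proportional to
\[
e^{-s}\,|\dot s|^{-1}\prod_iz_i^{-1/2}\prod_{i<l}|z_i-z_l|^{-1}.
\]
By \eqref{eq:sdot}, its logarithm is a $Cpj^3$-Lipschitz function of $z\in\mathcal B$ for the supremum norm.

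Cut every segment at the points where $s\in\eta\mathbb Z$. Along each piece, $z$ moves by at most $(Cc_0)^j(2c_0)^p$. If $c_0$ is small enough, every piece that meets $\mathcal B'$ therefore has full length $\eta$ in $s$, and the density varies on it by a factor of at most $2$. At least half of the mass of such a piece is thus uniform in $s$. Symmetrizing these uniform parts under signed permutations gives arcs of total weight at least
\[
\tfrac12(r+1)!\,\gamma^{r+1}(z\in\mathcal B')\ge\tfrac12(r+1)!\,(ch)^{r+1}\ge c^j.
\]
The remaining measure is a mixture of point masses.
\end{proof}

Fix this $c_0$, and let $\ell_j$ be the multiple of the $j$-th Legendre polynomial of $[-c_0,c_0]$ for which
\begin{equation}\label{eq:legendre}
\frac1{2c_0}\int_{-c_0}^{c_0}t^i\ell_j(t)\,dt=\one_{i=j}\qquad(0\le i\le j).
\end{equation}
Then $|\ell_j|\le C^j$ on $[-c_0,c_0]$. The next lemma is a substitute for \eqref{eq:legendre} on spheres. We write $[x_1^j]F$ for the coefficient of the monomial $x_1^j$ in $F$.

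\begin{lem}\label{lem:block}
Let $j\ge1$ with $\delta_j>0$. There are an integer $m_j\le C^j\delta_j^{-2}$ and functions $\Psi_j:\R^{m_j}\to[-C^j,C^j]$ and $\chi_j:[0,\infty)\to[0,1]$ with the following property. If $Z\sim\gamma^{m_j}$ and $S=\|Z\|_p^p$, then $\E\chi_j(S)\ge c$, and
\[
\E[F(Z)\Psi_j(Z)\mid S]=\chi_j(S)\cdot[x_1^j]F\qquad\text{whenever }\deg F\le j.
\]
\end{lem}
\begin{proof}
Write $Z=(Z_1,W^1,\dots,W^N)$ with $W^l\sim\gamma^{r+1}$. Sample each $W^l$ by first choosing a component of the mixture in Lemma \ref{lem:arc}. Sample $Z_1$ in the same way from a mixture in which the uniform law on $[-c_0,c_0]$ has weight $c$. Let $\omega$ record all the chosen components. Call $\omega$ good if $Z_1$ is drawn from the uniform law and at least $1000c_0^{-2j}\delta_j^{-2}$ of the $W^l$ are drawn from arcs. For a suitable $N\le C^j\delta_j^{-2}$ this has probability at least $c$.

Given a good $\omega$, we have $S=|Z_1|^p+\xi+\mathrm{const}$, where $\xi$ is a sum of independent uniform variables on $[-\eta/2,\eta/2]$. Its standard deviation $\sigma$ is at least $9c_0^p$. Its density $\varphi$ is even and log-concave, so $\varphi\ge c_1/\sigma$ on $[-\sigma/9,\sigma/9]$ for an absolute $c_1>0$ (see Fact \ref{fact:lc}(3)). Set
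\[
\Lambda=\frac{c_1}{\sigma\varphi(\xi)}\one_{[0,\sigma/9]}\big(|Z_1|^p+\xi\big)\in[0,1]
\]
for good $\omega$, and $\Lambda=0$ otherwise. Given a good $\omega$, the law of $(Z_1,S)$ weighted by $\Lambda$ is a product measure whose first factor is uniform on $[-c_0,c_0]$.

Now write $F=\sum_{i\le j}Z_1^iF_i(W^1,\dots,W^N)$, so that $F_j$ is the constant $[x_1^j]F$. Averaging $F_i$ over signed permutations within each $W^l$ gives a polynomial in sums that are constant on arcs. Hence the conditional mean of $F_i$, given $\omega$, $Z_1$ and all the norms $\|W^l\|_p$, depends only on $\omega$. By \eqref{eq:legendre}, for every bounded $g$,
\[
\E[F(Z)\,\Lambda\,\ell_j(Z_1)\,g(S)]=F_j\,\E[\Lambda\,g(S)].
\]
Take $\Psi_j=\E[\Lambda\ell_j(Z_1)\mid Z]$ and $\chi_j=\E[\Lambda\mid S]$.
\end{proof}

\subsection{Bounding the variance from below}
\begin{proof}[Proof of \eqref{eq:weighted}]
The \emph{type} of $I$ is the sequence $k_j=\#\{i:I_i=j\}$, $j\ge1$. There are at most $2^d$ types with $|I|=d$, so it suffices to treat the sum over one type. Below, $j$ ranges over the values with $k_j>0$.

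\emph{Blocks.} Let $\varepsilon>0$ be a small absolute constant. Put $\varepsilon_j=\varepsilon2^{-j}/m_j$, or $\varepsilon_j=0$ if $\delta_j=0$. Call $j$ \emph{assisted} if $n>2d$ and $k_j\le\varepsilon_jn$. Choose disjoint blocks of coordinates as follows. For assisted $j$, take $L_j=\lfloor\varepsilon_jn\rfloor$ blocks of size $m_j$, each carrying the function $\Psi_j$. For every other $j$, take $L_j=k_j$ blocks of size one, each carrying $\ell_j$. In both cases the first coordinate of the block is called a \emph{leader with label $j$}.

Let $K\le\min\{d,n\}$ be the number of unassisted leaders. Assisted blocks occupy at most $\varepsilon n$ coordinates, and occur only when $K<n/2$, so there is room for all blocks. Let $\mu'$ be uniform on $[-c_0,c_0]^K\times B_{n-K}$, with the unassisted leaders in the first factor. By Lemma \ref{lem:marg}(1), $\Var_{\mu_n}(f)\ge c^d\Var_{\mu'}(f)$.

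\emph{Detecting monomials.} Say that $I$ of the given type is \emph{detected} if each $i$ with $I_i>0$ is a leader with label $I_i$. Let $\Psi_I$ be the product of the functions carried by the blocks of these leaders. Then $|\Psi_I|\le C^d$.

Under $\mu'$, condition on the norms of the assisted blocks and on the coordinates outside all blocks. The blocks become independent, and the assisted ones have the same conditional laws as under powers of $\gamma$. Each carried function has conditional mean zero. Distinct detected indices have distinct supports, so the $\Psi_I$ are centered and orthogonal.

Suppose that $|J|\le d$ and $\E_{\mu'}[x^J\Psi_I]\ne0$. By Lemma \ref{lem:block} and \eqref{eq:legendre}, $x^J$ has degree at least $I_i$ in the block of each $i$ with $I_i>0$. Since $|I|=d$, equality holds for all these $i$, and the same two identities force $J=I$. Thus
\[
\E_{\mu'}[f\Psi_I]=a_I\,\E_{\mu'}\prod_i\chi_{I_i}(S_i),
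\]
where $i$ runs over the assisted leaders in the support of $I$, and $S_i$ is the $p$-th power of the norm of the block of $i$.

We claim that the last expectation is at least $c^d$. By the inequalities of Markov and Chebyshev, there is an absolute $A$ such that $\chi_j$ still has mean at least $c$ under $\gamma^{m_j}$ after restriction to
\[
\Big\{S\le Am_j/p,\quad|S-m_j/p|\le A\sqrt{m_j/p}\Big\}.
\]
Let $M\le\varepsilon n$ be the total size of the blocks in the product. When all these events hold, $s=\sum_iS_i$ satisfies $s\le AM/p$ and $(s-M/p)^2\le A^2dM/p$. If $\varepsilon$ is small enough, Lemma \ref{lem:marg}(2) in dimension $n-K$ gives $\varrho(s)\ge e^{-8A^2d}$. The claim follows, and Bessel's inequality yields
\begin{equation}\label{eq:bessel}
\Var_{\mu_n}(f)\ge c^d\sum_{I\text{ detected}}a_I^2 .
\end{equation}

\emph{Averaging.} Apply a uniformly random permutation to the positions of the blocks. Since $L(L-1)\cdots(L-k+1)\ge(L/e)^k$ for $L\ge k$, a given $I$ is detected with probability at least $\prod_j(L_j/(en))^{k_j}$. If $n>2d$ then $L_j\ge\max\{k_j,\varepsilon_jn/2\}$, and otherwise $L_j/n\ge k_j/(2d)$. In either case
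\[
\frac{L_j}n\ge c^j\frac{k_j}d\quad(j<q),\qquad\frac{L_j}n\ge c^j\frac{k_j}d\,\theta\quad(j\ge q).
\]
Finally, $(x/k)^k\le e^x$ gives $\prod_j(d/k_j)^{k_j}\le\prod_j2^{jk_j}e^{2^{-j}d}\le(2e)^d$. The probability of detection is therefore at least $c^d\theta^{\#\{i:I_i\ge q\}}$. Averaging \eqref{eq:bessel} completes the proof.
\end{proof}

As $\#\{i:I_i\ge q\}\le\lfloor d/q\rfloor$, this also proves the lower bound on $v_d$.

\subsection{Polynomials of small variance}
\begin{proof}[Proof of the upper bounds in Theorem \ref{thm:ball}]
If $n\le2d$, choose $|I|=d$ with all $I_i\le3d/n$. The weighted arithmetic--geometric mean inequality gives $|x^I|\le3^d$ on $B_n$. If $n>2d$, Lemma \ref{lem:marg}(2) gives $\|x_1\cdots x_l\|_{L^4(\mu_n)}\le C^d$ for $l\le d$. So $v_d\le\vh_d\le C^d$ always. We may now assume that $n>2d$ and $k:=\lfloor d/q\rfloor\ge1$.

We use a polynomial approximation of $e^{t|x|^p}$. Let $P_l(x)=x^{ql}/l!$ if $l\le1$ or $2^l\delta<1$, and $P_l=0$ otherwise. In the first case $l\delta\le1$, so
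\[
\big|x^{ql}-|x|^{pl}\big|\le l\delta\big(1+|x|^{p(l+2)}\big).
\]
Since $\||x|^{pl}\|_{L^{32}(\gamma)}\le C^ll!$, in both cases we get $\|P_l-|x|^{pl}/l!\|_{L^{32}(\gamma)}\le C^l\delta$. Hence, for complex $|t|\le c$,
\[
\phi_t(x):=\sum_{l\ge0}t^lP_l(x)=b(t)\,e^{t|x|^p}\big(1+\rho_t(x)\big),
\]
where $b(t)=\int e^{-t|x|^p}\phi_t\,d\gamma$ is analytic and close to $b(0)=1$, and $\rho_t$ is centered with $\|\rho_t\|_{L^{16}(\gamma)}\le C\delta|t|$. In particular $\int|1+\rho_t|^{16}d\gamma\le1+C\delta^2|t|^2$. Define
\[
G_t(x):=e^{-tn/p}\,b(t)^{-n}\prod_{i=1}^n\phi_t(x_i)=e^{t(\|x\|_p^p-n/p)}\prod_{i=1}^n\big(1+\rho_t(x_i)\big).
\]
By scaling, $\mu_n(n/p-\|x\|_p^p>u)\le e^{-u}$. Split the coordinates into three groups of size at most $n/2$. H\"older's inequality and Lemma \ref{lem:marg}(2) give
\[
\|G_t\|_{L^4(\mu_n)}\le C\exp(Cn\delta^2|t|^2).
\]

Let $f$ be the coefficient of $t^k$ in $G_t$. It is a real polynomial of degree $qk$. It contains each $x_{i_1}^q\cdots x_{i_k}^q$, $i_1<\dots<i_k$, with coefficient $1$, so $\coeff_{qk}(f)^2\ge(n/k)^k$. Cauchy's estimate on the circle $|t|^2=c^2k/(k+n\delta^2)$ gives
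\[
\|f\|_{L^4(\mu_n)}^2\le C^k(1+n\delta^2/k)^k\le C^k\theta^k\coeff_{qk}(f)^2 .
\]
Multiplying $f$ by $x_1\cdots x_{d-qk}$ shows that $v_d\le C^d\theta^k$. If $d=q$, then $f=\sqrt n\,y_q+\mathrm{const}$, which gives the bound on $\Var(y_q)$.
\end{proof}

\subsection{Homogeneous polynomials}\label{sec:homball}
\begin{proof}[Proof of the lower bounds in Theorem \ref{thm:ball}(2)]
If $n\le2d$ then $\theta\ge\frac12$, and \eqref{eq:weighted} suffices. Let $n>2d$, $a=n/p$ and $s=d/p$. Let $\beta$ and $V$ be the mean and variance of $f(\Theta)$. By \eqref{eq:SZ},
\[
\Var_{\mu_n}(f)=a^{2s}\frac n{n+2d}\Big(V+\frac{d^2\beta^2}{(n+d)^2}\Big).
\]
Let $D$ be the distance in $L^2(\gamma^n)$ from $f(Z)=S^sf(\Theta)$ to the span of $1$ and $S$. Since $\Cov(S^s,S)=s\E S^s$,
\[
D^2=\E[S^{2s}]\,(V+\rho\beta^2),\qquad\rho=1-\Big(1+\frac{s^2}a\Big)\frac{\Gamma(a+s)^2}{\Gamma(a)\Gamma(a+2s)}.
\]
From $(\log\Gamma)''(x)\le x^{-1}+x^{-2}$, the ratio of Gamma functions is at least $1-s^2/a-s^2/a^2$. Thus
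\[
\rho\le\frac{s^4}{a^2}+\frac{s^2}{a^2}+\frac{s^4}{a^3}\le\frac{3d^4}{n^2}.
\]
Also $\E S^{2s}\le(a+2s)^{2s}\le4^da^{2s}$. We conclude that $\Var_{\mu_n}(f)\ge c^dD^2$.

To bound $D$, let $\psi_0=1$. For $1\le j\le d$, choose $\psi_j$ with $\|\psi_j\|_{L^2(\gamma)}\le C^j$ and $\int t^i\psi_j\,d\gamma=\one_{i=j}$ for $0\le i\le j$. One choice is $\ell_j$ times the density, with respect to $\gamma$, of the uniform law on $[-c_0,c_0]$. For $|I|=d$ put $\psi_I=\prod_i\psi_{I_i}(Z_i)$. Such functions are orthogonal when the indices have distinct supports, and at most $2^d$ indices share a support. Moreover $\E\psi_I=0$ and $\E[f(Z)\psi_I]=a_I$. Therefore
\[
D^2\ge c^d\min_{b\in\R}\sum_{|I|=d}\big(a_I-b\,\E[S\psi_I]\big)^2 .
\]
Here $\E[S\psi_I]=\int|t|^p\psi_d\,d\gamma$ if $I=de_i$ for some $i$, and $\E[S\psi_I]=0$ otherwise. This gives $D^2\ge c^d(1-\langle f,y_d\rangle^2)$. Together with \eqref{eq:weighted}, it settles the case $d=q$.

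If $d\neq q$, it is enough to arrange that $\int|t|^p\psi_d\,d\gamma=0$. For odd $d$ the choice above is an odd function, so this holds. For even $d\ne q$ we have $|p-d|\ge1$. The distance in $L^2[0,1]$ from $t^d$ to the span of distinct powers $t^{\lambda}$, $\lambda\ge0$, equals
\[
\frac1{\sqrt{2d+1}}\prod_\lambda\frac{|d-\lambda|}{d+\lambda+1},
\]
see \cite[\S4.2]{BE95}. For the set of exponents $\{0,\dots,d-1\}\cup\{p\}$ this is at least $c^d$. So we may take for $\psi_d$ the component of $t^d$ orthogonal to that span, divided by its squared norm and by the density of $\gamma$, and extended by zero outside $[0,1]$.
\end{proof}

\section{Preliminaries on polynomials}\label{sec:prelim}

From now on constants may depend on $d$, all polynomials have degree bounded in terms of $d$, and $\|\cdot\|$ denotes the $L^2$ norm.

\subsection{Polynomials of log-concave vectors}
\begin{fact}\label{fact:lc}
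Let $\mu$ be a log-concave probability measure on $\R^k$ and let $\deg f\le d$.
\begin{enumerate}
\item $\|f\|_{L^r(\mu)}\le C_{d,r}\|f\|_{L^1(\mu)}$ for $1\le r<\infty$.
\item If $\mu(A)\ge\beta>0$, then $\int_Af^2d\mu\ge c_{d,\beta}\|f\|^2$.
\item If $\mu$ is isotropic, its density is at least $c_k$ on the ball of radius $1/9$ about the origin. Hence $c_{d,k}|f|\le\|f\|\le C_{d,k}|f|$.
\end{enumerate}
\end{fact}
Item (1) is in \cite{CW01}, and (2) follows from the inequality $\mu(|f|\le\varepsilon\|f\|)\le Cd\varepsilon^{1/d}$ proved there. For (3) see \cite[Theorem 5.14]{LV07}.

\begin{lem}\label{lem:markov}
Let $(s,w)\in\R\times\R^k$ be a log-concave random vector. Suppose that the conditional density of $s$ given $w$ is even, or is supported on $[0,\infty)$ and non-increasing there. Then $\|s\|^2\|\partial_sF\|^2\lesssim\Var(F)$ for every polynomial $F(s,w)$.
\end{lem}
\begin{proof}
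We have $\Var(s\mid w)\ge\frac14\E[s^2\mid w]$. In the second case this holds because a non-increasing density is a mixture of uniform laws on intervals $[0,b]$. By Fact \ref{fact:lc}(1) and the Paley--Zygmund inequality, the event $A=\{\E[s^2\mid w]\ge\frac12\|s\|^2\}$ has probability at least $c$. Fact \ref{fact:lc}(3) on the line gives $\Var(s\mid w)\,\E[(\partial_sF)^2\mid w]\lesssim\Var(F\mid w)$. Integrate over $A$ and apply Fact \ref{fact:lc}(2).
\end{proof}

\subsection{Balanced polynomials}
\begin{lem}\label{lem:balanced}
For $n\ge n_0(d)$, every $f$ of degree at most $d$ has a unique expansion $f=\sum_\lambda y_\lambda h_\lambda$ with $h_\lambda$ balanced of degree at most $d-|\lambda|$, and $|f|^2\asymp\sum_\lambda|h_\lambda|^2$. If $f$ is homogeneous of degree $d$, then $h_\lambda$ is homogeneous of degree $d-|\lambda|$.
\end{lem}
\begin{proof}
Define $T_jx^J=n^{-1/2}\sum_{i:J_i=0}x^{J+je_i}$. The balanced polynomials form the orthogonal complement of the images of all the $T_j$. This space is graded both by degree and by the number of variables in a monomial. So a monomial in $k$ variables equals $h+\sum_jT_jg_j$, where $h$ is balanced and the monomials of $g_j$ have $k-1$ variables. The monomials of $y_jg_j-T_jg_j$ also have $k-1$ variables. Induction on $k$ gives an expansion, which respects degrees.

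On polynomials of bounded degree, counting the non-zero entries in rows and columns shows that $T_j$ has norm $O(1)$, and that it differs from multiplication by $y_j$ by $O(n^{-1/2})$. A direct computation gives
\[
(T_i^*T_j-T_jT_i^*)x^J=\one_{i=j}\Big(1-\frac{\#\{b:J_b>0\}}n\Big)x^J-\frac1n\sum_{b:\,J_b=i}x^{J+(j-i)e_b}.
\]
So this commutator is $\one_{i=j}\mathrm{Id}+O(1/n)$ in operator norm. Let $h,h'$ be balanced, so that every $T_j^*$ annihilates them. Commuting the operators yields
\[
\langle y_\lambda h,y_\tau h'\rangle=\one_{\lambda=\tau}\,N_\lambda\langle h,h'\rangle+O(n^{-1/2})|h||h'|,
\]
where $N_\lambda$ is the product of the factorials of the multiplicities in $\lambda$. This proves the norm equivalence, and with it uniqueness.
\end{proof}

\section{Spectrum of exchangeable log-concave isotropic measures}\label{sec:exch}

Let $X\sim\mu$ be exchangeable, isotropic and log-concave, with $n\ge n_0(d)$. Write $\alpha_j=\E X_1^j$. For $g\in\R[t]$ put $S_g=\sum_ig(X_i)$ and $\sigma_g^2=\Var(S_g)$.

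\subsection{Gaps between order statistics}
Let $X_1^*\ge\dots\ge X_n^*$ be the decreasing rearrangement of $X$. Its law is the normalized restriction of $\mu$ to a convex cone, so it is log-concave. Put $T=n^{-1/2}\sum_iX_i$ and $D_k=X_k^*-X_{k+1}^*$. Then
\[
X^*=\frac T{\sqrt n}\one+\sum_{k=1}^{n-1}D_k\omega_k,\qquad\omega_k=\one_{\{1,\dots,k\}}-\frac kn\one .
\]
A permutation-invariant log-concave density is Schur-concave. That is, on ordered vectors with a given sum, it does not increase when all partial sums increase. The $j$-th partial sum of $\omega_k$ is $\min\{j,k\}-jk/n\ge0$. Hence \emph{the density of $(T,D)$ is non-increasing in each $D_k\ge0$}.

Write $t_k=\E X_k^*$ and $\Delta_k=\E D_k=t_k-t_{k+1}$.

\begin{lem}\label{lem:gaps}
The sequence $k\Delta_k$ is non-decreasing, $\Delta_k\lesssim1/\min\{k,n-k\}$, and $|t_k|\lesssim1$ for $n/4\le k\le3n/4$.
\end{lem}
\begin{proof}
For $k<l$, condition on $T$, on $kD_k+lD_l=s$, and on the other gaps. The partial sums of $\omega_k/k-\omega_l/l$ are non-negative, so $kD_k$ has a non-increasing conditional density on $[0,s]$. Its conditional mean is at most $s/2$, whence $k\Delta_k\le l\Delta_l$.

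The bound on $t_k$ follows from $\min\{k,n+1-k\}(X_k^*)^2\le\|X\|_2^2$. Consequently some $l\in[n/2,3n/4]$ has $\Delta_l\lesssim1/n$, and so $k\Delta_k\lesssim1$ for $k\le n/2$. For $k>n/2$, apply this to $-X$.
\end{proof}

Let $A_k=\{1,\dots,k\}$ for $1\le k\le n/2$, and $A_k=\{k+1,\dots,n\}$ for $n/2<k<n$. Also let $A_0=\{1,\dots,n\}$ and $\Delta_0=n^{-1/2}$. Put $\nabla_k=\sum_{i\in A_k}\partial/\partial x_i$.

\begin{lem}\label{lem:poincare}
For every polynomial $F$,
\[
\Var F(X^*)\lesssim\sum_{k=0}^{n-1}\Delta_k^2\,\|\nabla_kF(X^*)\|^2 .
\]
In particular, $\sigma_g^2\lesssim n|g'|^2$.
\end{lem}
\begin{proof}
Let $\mu'$ be the law of $(T,D)$ reweighted by $e^{-T^2/2}$. Following \cite[\S6]{Kla13}, substitute $D_k=w_k^2$. By monotonicity in the $D_k$, the density of $(T,w)$ is $e^{-T^2/2}\prod_kw_k$ times a log-concave function. Its potential therefore has Hessian at least $\operatorname{diag}(1,w_1^{-2},\dots,w_{n-1}^{-2})$. The Brascamp--Lieb inequality \cite{BL76} bounds the variance by the mean of the inverse Hessian applied to the gradient, so
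\[
\Var_{\mu'}F\le\E_{\mu'}\Big[(\partial_TF)^2+4\sum_kD_k^2(\partial_{D_k}F)^2\Big].
\]
The density of $\mu'$ relative to the original law is at most $C$. It is at least $c$ on $\{|T|\le2\}$, an event of probability at least $3/4$. Fact \ref{fact:lc}(1) and (2) now give
\[
\Var F\lesssim\|\partial_TF\|^2+\sum_{k\ge1}\Delta_k^2\|\partial_{D_k}F\|^2 .
\]
Here $\partial_T=\Delta_0\nabla_0$ and $\partial_{D_k}=\pm(\nabla_k-\frac{|A_k|}n\nabla_0)$. Since $\sum_{k\ge1}\Delta_k^2|A_k|^2/n^2\lesssim\Delta_0^2$, the first claim follows.

For the second, H\"older's inequality gives $\|\sum_{i\in A_k}g'(X_i^*)\|\lesssim|A_k|^{3/4}n^{1/4}|g'|$. Now sum over $k$ using Lemma \ref{lem:gaps}.
\end{proof}

By Chebyshev's inequality, the permutation-invariant set
\[
\Omega=\Big\{x:\ \Big|\frac1n\sum_ix_i^j-\alpha_j\Big|\le n^{-1/4}\text{ for }1\le j\le2d\Big\}
\]
has $\mu(\Omega)\ge\frac12$.

\subsection{The joint law of the power sums}
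Let $Z=(\sum_iX_i,\dots,\sum_iX_i^d)$.

\begin{lem}\label{lem:smooth}
For every polynomial $P$ on $\R^d$ and $2\le j\le d$, we have $\|\partial_jP(Z)\|^2\lesssim\Var P(Z)$. Moreover, $|g'|\lesssim\sigma_g$ when $\deg g\le d$.
\end{lem}
\begin{proof}
Let $F=P(Z)$. Lemma \ref{lem:markov} with $s=(x_a-x_b)/\sqrt2$ gives $\|(\partial_{x_a}-\partial_{x_b})F\|^2\lesssim\Var F$. The average of $((\partial_{x_a}-\partial_{x_b})F)^2$ over $a,b$ is twice the variance of
\[
t\mapsto\sum_jj\,t^{j-1}\partial_jP(Z)
\]
under the empirical measure of the coordinates. This variance is a quadratic form in $(\partial_jP(Z))_{j\ge2}$. On $\Omega$, its matrix is within $O(n^{-1/4})$ of the matrix for the law of $X_1$, which is at least $c\,\mathrm{Id}$ by Fact \ref{fact:lc}(3). So $\int_\Omega(\partial_jP(Z))^2d\mu\lesssim\Var F$, and Fact \ref{fact:lc}(2) gives the first claim.

For linear $P$ it says that $|g''|\lesssim\sigma_g$. Isotropy and Lemma \ref{lem:poincare} give $\sqrt n|g'(0)|\le\sigma_g+C\sqrt n|g''|$, and the second claim follows.
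\end{proof}

The last two lemmas show that $1/n\lesssim\kappa_j\lesssim1$ and $1/n\lesssim\tk_j\lesssim1$. Next we approximate $S_g$ by the following affine function of $X^*$:
\[
L_g=\E S_g+\sum_i\E[g'(X_i^*)]\,(X_i^*-t_i).
\]
Since $\sigma_g$ may be of constant order, no logarithmic loss from the extreme coordinates can be allowed. We avoid it by bounding their contribution by $\sigma_g$ itself.

\begin{lem}\label{lem:linear}
If $\varepsilon>0$ and $\deg g\le d$, then $\|S_g-L_g\|^2\le\varepsilon\sigma_g^2+C_{d,\varepsilon}|g''|^2$.
\end{lem}
\begin{proof}
As a function of $X^*$, the difference $S_g-L_g$ and its gradient are centered. Applying Lemma \ref{lem:poincare} twice,
\[
\|S_g-L_g\|^2\lesssim\sum_{k,l}\Delta_k^2\Delta_l^2\,\Big\|\sum_{i\in A_k\cap A_l}g''(X_i^*)\Big\|^2 .
\]
The term $k=l=0$ is $O(|g''|^2)$, and $A_k\cap A_l=\emptyset$ for $1\le k\le n/2<l$. The terms with indices above $n/2$ are handled by passing to $-X$ and $g(-t)$. So it suffices to bound
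\begin{equation}\label{eq:Sigma}
\Sigma:=\sum_{1\le k\le n/2}\Delta_k^2b_k^2\Big(\frac1n+\sum_{k\le l\le n/2}\Delta_l^2\Big),\qquad b_k=\Big\|\sum_{i\le k}g''(X_i^*)\Big\|.
\end{equation}

Let $i\le k\le n/2$. Lemmas \ref{lem:gaps} and \ref{lem:poincare} give $\Var X_i^*\lesssim1$ and $0\le t_i-t_k\lesssim1+\log(k/i)$. By Fact \ref{fact:lc}(1), $\sum_{i\le k}\|(X_i^*-t_k)^r\|\lesssim k$ for $r\le d$. Taylor's formula at $t_k$ then yields
\begin{equation}\label{eq:taylor}
b_k+\Big\|\sum_{i\le k}g'(X_i^*)-kg'(t_k)\Big\|\lesssim k\sum_{r\ge2}|g^{(r)}(t_k)|.
\end{equation}
On the other hand, Lemma \ref{lem:markov} with $s=D_k$, followed by Lemmas \ref{lem:gaps} and \ref{lem:smooth}, gives
\begin{equation}\label{eq:gapmarkov}
\Delta_k\Big\|\sum_{i\le k}g'(X_i^*)\Big\|\lesssim\sigma_g+\Delta_k\frac kn\|S_{g'}\|\lesssim\sigma_g .
\end{equation}

Let $M\ge M_0(d)$ be large. Suppose that $t_k>M$, and put $N=\max_{[0,t_k]}|g'(t)|$. By Markov's inequality for derivatives of polynomials, $\sum_{r\ge2}|g^{(r)}(t)|\lesssim N/t_k$ on $[0,t_k]$. The numbers $t_l$, $k\le l\le n/2$, decrease from $t_k$ to $O(1)$ in steps of size $O(1)$. So one of them lies in $[0,t_k]$ within $O(1)$ of a point where $N$ is attained. For this $l$, \eqref{eq:taylor} gives
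\[
\Big\|\sum_{i\le l}g'(X_i^*)\Big\|\ge lN(1-C/M)\ge lN/2 .
\]
By \eqref{eq:gapmarkov} and Lemma \ref{lem:gaps}, $k\Delta_kN\le l\Delta_lN\lesssim\sigma_g$. Using \eqref{eq:taylor} once more, $\Delta_kb_k\lesssim k\Delta_kN/t_k\lesssim\sigma_g/t_k$.

If instead $t_k\le M$, then $t_k\in[-C,M]$, and \eqref{eq:taylor} gives $\Delta_k^2b_k^2\le C_M|g''|^2$. In both cases $\Delta_k^2b_k^2\le w(t_k)$, for the non-increasing function
\[
w(t)=C_M|g''|^2\one_{t\le M}+\frac{C\sigma_g^2}{\max\{t,M\}^2},
\]
where $C$ does not depend on $M$. Exchange the sums in \eqref{eq:Sigma}, and use $l\Delta_l\lesssim1$ and $\Delta_l=t_l-t_{l+1}$. We obtain
\[
\Sigma\le\sup w+\sum_{1\le l\le n/2}l\Delta_l^2\,w(t_l)\lesssim\sup w+\int_{-C}^\infty w(t)\,dt\lesssim MC_M|g''|^2+\frac{\sigma_g^2}M .
\]
It remains to choose $M$ large in terms of $d$ and $\varepsilon$.
\end{proof}

\begin{prop}\label{prop:power}
Let $z=A_0(Z-\E Z)$ be an isotropic vector in $\R^d$, with $A_0$ linear. Then $\|P(z)\|\asymp|P|$ for every polynomial $P$ of degree at most $d$.
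\end{prop}
\begin{proof}
The upper bound follows from Fact \ref{fact:lc}(1). For the lower bound, let $L=(L_t,L_{t^2},\dots,L_{t^d})$, which is an affine image of $X^*$. Let $W$ be an independent centered Gaussian vector with covariance $K\operatorname{diag}(0,1,\dots,1)$. By Lemma \ref{lem:linear}, for $K=K(d,\varepsilon)$,
\[
\Cov(Z-L)\le\varepsilon\Cov(Z+W).
\]
Choose a matrix $A$ such that $V=A(Z-\E Z+W)$ is isotropic, and let $V'=A(L-\E Z+W)$. Then $V'$ is centered and log-concave, and $\E\|V-V'\|_2^2\le d\varepsilon$.

For small $\varepsilon$ the covariance of $V'$ lies between $\frac12\mathrm{Id}$ and $2\,\mathrm{Id}$. Fact \ref{fact:lc}(3) then gives $\|R(V')\|\gtrsim|R|$ whenever $\deg R\le d$. Both $V$ and $V'$ are polynomials in the log-concave vector $(X^*,W_2,\dots,W_d)$. So Fact \ref{fact:lc}(1) and H\"older's inequality give $\|R(V)-R(V')\|\lesssim\sqrt\varepsilon|R|$, with a constant independent of $\varepsilon$. Fixing $\varepsilon=\varepsilon(d)$ small, we get $\|R(V)\|\gtrsim|R|$.

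Take $R(v)=P(A_0A^{-1}v)$. As $\Cov(AZ)\le\mathrm{Id}$, the matrix $AA_0^{-1}$ is a contraction, and so $|P|\lesssim|R|$. Finally, expand $R(V)=P(A_0(Z-\E Z+W))$ in powers of $W$. Since $W_1=0$, only derivatives in $Z_2,\dots,Z_d$ appear. Repeated use of Lemma \ref{lem:smooth} gives $\|R(V)\|\lesssim\|P(z)\|$.
\end{proof}

\subsection{Proof of the main result for exchangeable measures}
\begin{lem}\label{lem:orbit}
Let $x\in\Omega$ and let $\xi$ be a uniformly random rearrangement of $x$. Then $\E h(\xi)^2\asymp|h|^2$ for every balanced $h$ of degree at most $d$.
\end{lem}
\begin{proof}
Let $\mathbf j=(j_1,\dots,j_k)$ be positive integers and let $\mathbf i\in\{1,\dots,n\}^k$. If the entries of $\mathbf i$ are distinct, let $a_{\mathbf j}(\mathbf i)$ be the coefficient of $x_{i_1}^{j_1}\cdots x_{i_k}^{j_k}$ in $h$. Otherwise put $a_{\mathbf j}(\mathbf i)=0$. Then
\begin{equation}\label{eq:hexp}
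h=\sum_{k=0}^d\frac1{k!}\sum_{\mathbf j,\mathbf i}a_{\mathbf j}(\mathbf i)\,x_{i_1}^{j_1}\cdots x_{i_k}^{j_k},
\end{equation}
and the sum of $a_{\mathbf j}(\mathbf i)$ over any one entry of $\mathbf i$ vanishes.

First let $\xi'$ have independent coordinates distributed as $X_1$. Replacing each $x_i^j$ by $x_i^j-\alpha_j$ leaves \eqref{eq:hexp} unchanged, and makes terms with different sets of variables orthogonal. By Fact \ref{fact:lc}(3), the covariance matrix of $(X_1,\dots,X_1^d)$ is comparable to the identity, and hence so are its tensor powers of order at most $d$. Thus $\E h(\xi')^2\asymp|h|^2$.

For any exchangeable vector, expand the mean of $h^2$ using \eqref{eq:hexp}. Group the pairs $(\mathbf i,\mathbf i')$ by the partial matching $\pi=\{(s,t):i_s=i'_t\}$. We get a combination of $O(1)$ mixed moments of order at most $2d$. Up to factorials, the coefficients are
\[
B_{\mathbf j,\mathbf j',\pi}=\sum_{(\mathbf i,\mathbf i')\text{ with matching }\pi}a_{\mathbf j}(\mathbf i)\,a_{\mathbf j'}(\mathbf i').
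\]
By inclusion--exclusion, $B_{\mathbf j,\mathbf j',\pi}$ is a signed sum, over $\pi'\supseteq\pi$, of the analogous sums in which the matching is only required to contain $\pi'$. Such a sum vanishes if $\pi'$ leaves an index unmatched. Otherwise it is $O(|h|^2)$ by Cauchy--Schwarz. Hence $|B_{\mathbf j,\mathbf j',\pi}|\lesssim|h|^2$.

Since $x\in\Omega$, the mixed moments of $\xi$ and $\xi'$ of order at most $2d$ differ by $O(n^{-1/4})$. Therefore $\E h(\xi)^2=\E h(\xi')^2+O(n^{-1/4})|h|^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exch}]
Since $Y_j-y_j$ is a combination of $1,y_1,\dots,y_{j-1}$, existence and uniqueness of the expansion follow from Lemma \ref{lem:balanced}.

Let $z$ be as in Proposition \ref{prop:power}, and let $f=\sum_{|\beta|\le d}z^\beta h_\beta$, with $h_\beta$ balanced of degree at most $d$. The vector $z(x)$ is constant on permutation orbits. By Fact \ref{fact:lc}(2), exchangeability and Lemma \ref{lem:orbit},
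\[
\|f\|^2\asymp\int_\Omega f^2d\mu\asymp\int_\Omega\Big|\sum_\beta z(x)^\beta h_\beta\Big|^2d\mu(x).
\]
The last integrand is a sum of squares of polynomials in $z$, one for each monomial of the $h_\beta$. Apply Fact \ref{fact:lc}(2) and Proposition \ref{prop:power} to each of them. This gives
\begin{equation}\label{eq:master}
\Big\|\sum_\beta z^\beta h_\beta\Big\|^2\asymp\sum_\beta|h_\beta|^2 .
\end{equation}
The choice $z_j=Y_j/\sqrt{\kappa_j}$ yields the formula for $\int f^2d\mu$. The formula for the variance follows from $\Var(f)=\min_{b\in\R}\|f-b\|^2$.
\end{proof}

\section{The least variance and the role of homogeneity}\label{sec:cor}

If $n<n_0(d)$, Fact \ref{fact:lc}(3) shows that $v_d$, $\vh_d$, $\kappa_j$ and $\tk_j$ are all of order one. So is $\theta$, and both sides of the formula in Corollary \ref{cor:ideal} are of order $|F|^2$. We may therefore assume that $n\ge n_0(d)$. The case $d=1$ is trivial, so let $d\ge2$.

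\subsection{Arbitrary polynomials}
\begin{proof}[Proof of Corollary \ref{cor:min}(1)]
The leading form of $f=\sum_\lambda Y_\lambda h_\lambda$ is $\sum_\lambda y_\lambda h_\lambda^{\mathrm{top}}$, where $h_\lambda^{\mathrm{top}}$ is the part of degree $d-|\lambda|$. By Lemma \ref{lem:balanced}, $\coeff_d(f)^2\asymp\sum_\lambda|h_\lambda^{\mathrm{top}}|^2$. Adding parts equal to $1$ does not change $\kappa_\lambda$, so Theorem \ref{thm:exch} gives the lower bound. For the upper bound take $f=Y_\lambda$ with $|\lambda|=d$.
\end{proof}

\subsection{Homogeneous polynomials}
\begin{proof}[Proof of Corollary \ref{cor:min}(2)]
Put $u_j=y_j/\sqrt n$ and $u=(u_1,\dots,u_d)$. Then $\E u=\alpha=(\alpha_1,\dots,\alpha_d)$ and $\Cov(u)\lesssim\frac1n\mathrm{Id}$. Here $\alpha_2=1$, and the odd moments vanish. Write $\tk=\min_{|\lambda|=d}\tk_\lambda$.

\emph{The second moment.} We first show that, over forms of degree $d$,
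\begin{equation}\label{eq:homL2}
\min\|f\|^2/|f|^2\asymp\tk .
\end{equation}
For $j\ne2$, let $g_j$ be the minimizer defining $\tk_j$, with $g_j(0)=0$. It is unique, so it has the parity of $j$. Thus
\[
g_j=\sum_la_{jl}\Big(t^l-\frac l2\alpha_lt^2\Big),
\]
where $1\le l\le j$, $l\ne2$, $l\equiv j\pmod 2$ and $a_{jj}=1$. By Lemma \ref{lem:smooth}, $|a_{jl}|\lesssim(n\tk_j)^{1/2}$. By minimality the $S_{g_j}$ are uncorrelated. So in \eqref{eq:master} we may take $z_j=(S_{g_j}-\E S_{g_j})/\sigma_{g_j}$ for $j\ne2$, with a suitable $z_2$.

Define forms of degree $j$ by $\tY_2=u_2$ and
\[
\tY_j=\sqrt n\sum_la_{jl}\,u_2^{(j-l)/2}\big(u_l-\alpha_lu_2^{l/2}\big)\qquad(j\ne2),
\]
where the term containing $\alpha_l$ is absent for odd $l$. They have two properties.
\begin{enumerate}
\item[(a)] As polynomials in $y_1,\dots,y_d$, the $\tY_j$ have bounded coefficients. For $j\ne2$, $\tY_j$ equals $y_j$ plus terms of degree at least two.
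\item[(b)] As polynomials in $z$, the $\tY_j/\sqrt{\tk_j}$ have bounded coefficients. For $j\ne2$, $\tY_j/\sqrt{\tk_j}$ equals $z_j$ plus terms of degree at least two. The constant term of $\tY_2$ is $1$.
\end{enumerate}
Both follow from the bound on $a_{jl}$. For (a), substitute $u=y/\sqrt n$. For (b), expand at $u=\alpha$, and note that $u-\alpha=Bz$ for a matrix $B$ of norm $O(n^{-1/2})$.

The passage from $(y_j)$ to $(\tY_j)$ is triangular and preserves degrees in $x$. By Lemma \ref{lem:balanced}, every form of degree $d$ is $f=\sum_\lambda\tY_\lambda h_\lambda$, with $h_\lambda$ balanced and homogeneous of degree $d-|\lambda|$.

Let $\lambda'$ be $\lambda$ with its parts equal to $2$ deleted. By (b), $\tY_\lambda/\sqrt{\tk_\lambda}$ is $z_{\lambda'}$ plus terms of higher degree with bounded coefficients. For fixed $|\lambda|$ the map $\lambda\mapsto\lambda'$ is injective, so these polynomials form a unitriangular system with bounded entries. For different values of $|\lambda|$ the $h_\lambda$ have different degrees, and so are orthogonal. Hence \eqref{eq:master} gives
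\[
\|f\|^2\asymp\sum_\lambda\tk_\lambda|h_\lambda|^2 .
\]
By (a) and Lemma \ref{lem:balanced}, $|f|^2\lesssim\sum_\lambda|h_\lambda|^2$, and $|\tY_\lambda|\asymp1$ if $\lambda$ has no part equal to $2$. Since $\tk_1=\tk_2=1$, this proves \eqref{eq:homL2}.

If $d$ is odd, then $\Var(f)=\|f\|^2$ and $\kappa_d=\tk_d$, so the proof is complete in that case.

\emph{The variance for even $d$.} Let $g=\sum_lc_lt^l$, with $l$ running over $2,4,\dots,d$. There is a unique combination $\Phi_g$ of the forms $u_lu_2^{(d-l)/2}$ whose gradient in $u$ at $\alpha$ is $(c_l)$. Its coefficients are $O(|g|)$, and the coefficient of $u_d$ is $c_d$. Recall that $|g|\lesssim\sigma_g$ and $n\kappa_dc_d^2\le\sigma_g^2$. Taylor's formula at $\alpha$ and Lemma \ref{lem:balanced} give
\begin{equation}\label{eq:Phi}
\Var(\Phi_g)\lesssim\frac{\sigma_g^2}{n^2},\qquad\frac{c_d^2}n\lesssim|\Phi_g|^2\lesssim\frac{c_d^2}n+\frac{|g|^2}{n^2}\lesssim\frac{\sigma_g^2}{n^2\kappa_d}.
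\end{equation}
The minimizer defining $\kappa_d$ is even, and taking it for $g$ shows that $\vh_d\lesssim\kappa_d$. Also $\vh_d\lesssim\tk$ by \eqref{eq:homL2}.

Conversely, expand a form $f$ of degree $d$ as in Lemma \ref{lem:balanced}, and let $P(u)$ be the sum of the terms with $|\lambda|=d$. In the expansion $f=\sum_\beta z^\beta h_\beta$, the constant terms $h_\beta(0)$ are the coefficients of $P(\alpha+Bz)$. Let $g=\sum_l\partial_lP(\alpha)t^l$. This polynomial is even, because $d$ is even and the odd moments vanish. The linear part of $P(\alpha+Bz)$ is $(S_g-\E S_g)/n$, so \eqref{eq:master} gives $\sigma_g^2/n^2\lesssim\Var(f)$.

The polynomial $P-\Phi_g$ is weighted homogeneous in $u$ and has zero gradient at $\alpha$. By Euler's identity it vanishes at $\alpha$. So $h_0(0)=0$ in the expansion of $f-\Phi_g$, and \eqref{eq:master} and \eqref{eq:Phi} yield
\[
\|f-\Phi_g\|^2\asymp\Var(f-\Phi_g)\lesssim\Var(f).
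\]
By \eqref{eq:homL2} and \eqref{eq:Phi},
\[
|f|^2\lesssim|f-\Phi_g|^2+|\Phi_g|^2\lesssim\Big(\frac1{\tk}+\frac1{\kappa_d}\Big)\Var(f).\qedhere
\]
\end{proof}

\subsection{The obstructions on $L^p$ balls}
\begin{proof}[Proof of Corollary \ref{cor:ideal}]
Corollary \ref{cor:min}(2) gives $\kappa_j\gtrsim\vh_j$, while $\kappa_j\le\Var(y_j)\lesssim1$. The estimates on $\kappa_j$ thus follow from Theorem \ref{thm:ball}(2).

Write $F=\sum_\lambda y_\lambda h_\lambda$ as in Lemma \ref{lem:balanced}, and let $r(\lambda)$ be the number of parts of $\lambda$ equal to $q$. Adding $R$ changes only the lower-order parts of the balanced polynomials in Theorem \ref{thm:exch}, and these can be prescribed freely. So the infimum is comparable to $\sum_\lambda\theta^{r(\lambda)}|h_\lambda|^2$.

By uniqueness of the expansion, $\mathcal I_{k+1}$ consists of the forms with $h_\lambda=0$ whenever $r(\lambda)\le k$. Hence $\dist(F,\mathcal I_{k+1})^2\asymp\sum_{r(\lambda)\le k}|h_\lambda|^2$. Multiply by $\theta^k$ and sum over $k$, using $\theta\le1$.
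\end{proof}

\end{document}
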